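\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ot}{\widetilde O}
\newcommand{\m}{\mathrm m}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}

\title{Equations of Shimura curves\\ in almost optimal size and time}
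\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes a plane equation over $\Q$ of any Shimura curve $X_0^D(N)$, or of any of its Atkin-Lehner quotients, in $g^{3+o(1)}$ bit operations, where $g$ is the genus. The degree and the logarithmic height of the equation are at most $g$ times a power of $\log g$. We also show that every plane equation of such a curve has degree and height at least a constant times $g$. Hence the exponent $3$ cannot be lowered for equations written in dense form.
\end{abstract}

\section{Introduction}

Fix an indefinite division quaternion algebra $B$ over $\Q$ of reduced discriminant $D$, an integer $N\geq1$ coprime to $D$, and a group $W$ of Atkin-Lehner involutions of the Shimura curve $X=X_0^D(N)$. Put $Y=X/W$. A \emph{plane equation} of $Y$ is a primitive irreducible polynomial $F\in\Z[x,y]$ such that the curve $F=0$ is birational to $Y$ over $\Q$. Its \emph{height} $h(F)$ is the logarithm of the sum of the absolute values of its coefficients.

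For a classical modular curve $X_0(N)$ of genus $g\geq2$, the modular polynomial is a plane equation of degree $O(g)$ and height $O(g\log g)$ \cite{Coh}. There are methods for computing it in time almost linear in its size \cite{Eng,BLS}. The $q$-expansion of $j$, on which this theory rests, has no counterpart when $D>1$.

For $D>1$, equations in genus at most $2$ were found by Ihara, Kurihara, Jordan, Elkies and Gonz\'alez-Rotger; see \cite{GY} for an account. Molina \cite{Mol} gave an algorithm for hyperelliptic curves $X_0^D(1)$ and hyperelliptic Atkin-Lehner quotients, and used it to prove equations conjectured by Kurihara. It requires good reduction at $2$, a suitable Weierstrass model and a Heegner point of class number one. It also has to solve index form equations whose degree grows with the genus.

Guo and Yang \cite{GY} then obtained all the hyperelliptic curves $X_0^D(N)$ from Borcherds forms, by a method designed for the case where the full Atkin-Lehner quotient has genus $0$. Many further quotients were treated by Padurariu-Saia \cite{PS} and Assaf-Hashimoto \cite{AH}. These results concern finite lists of curves. The numerical methods of Franc-Masdeu \cite{FM} and Voight-Willis \cite{VW} apply more widely, but come with no bound for the height of the equation that is to be recognised.

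The aim of this paper is to treat all triples $(D,N,W)$, and to determine the size and the cost of an equation up to a factor $g^{o(1)}$. Write $|W|=2^{\rho-1}$. All implied constants in the paper are absolute.

\begin{theorem}\label{main}
There is a deterministic algorithm that, given $(D,N,W)$, computes a plane equation $F$ of $Y$. If $Y$ has genus $g\geq2$, then
\[
\deg F\ll\rho\,g,\qquad h(F)\ll\rho^2g\log g,
\]
and the algorithm takes $g^3(2|W|\log g)^{O(1)}$ bit operations.
\end{theorem}

One always has $\rho\ll\log g$ and $|W|=g^{o(1)}$, so the running time is $g^{3+o(1)}$. For $X_0^D(N)$ itself the degree is $O(g)$, the height is $O(g\log g)$ and the time is $g^3$ times a power of $\log g$. None of the exponents of $g$ can be improved.

\begin{theorem}\label{optimal}
If $Y$ has genus $g\geq2$, then every plane equation $F$ of $Y$ satisfies
\[
\deg_xF\geq\tfrac{3}{64}\,g,\qquad \deg_yF\geq\tfrac3{64}\,g,\qquad h(F)\gg g.
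\]
\end{theorem}

The bounds on the degrees in Theorem \ref{optimal} are the gonality bound of Zograf and Abramovich \cite{Zog,Abr}. What has to be proved is the bound on the height.

We take coordinates from Igusa's Siegel modular forms, evaluated on the abelian surfaces that $X$ parametrises. Genus two invariants were used on Shimura curves in \cite{Has,BG,Elk}. They do not generate the function field \cite{Rot}, and we supplement them with derivatives that record the quaternionic action. The height of the equation is controlled by a formula of Kudla, Rapoport and Yang \cite{KRY}. The equation is then found by evaluation and interpolation, as in Enge's algorithm \cite{Eng}. The use of Arakelov theory to certify a numerical computation follows Edixhoven and Couveignes \cite{EC}.

In \S\ref{plane} we recall some facts on heights and bound the height of a plane equation from below in terms of the gonality. In \S\ref{shimura} we compute the quaternionic data and cover $X$ by discs. In \S\ref{forms} we construct automorphic forms on $X$, and in \S\ref{quotients} we descend them to $Y$ and bound the height of the resulting equations. The algorithm is given in \S\ref{algorithm}. In \S\ref{results} we deduce the two theorems and say what remains open.

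\section{Heights of plane equations}\label{plane}

Let $C$ be a smooth, projective, geometrically connected curve over $\Q$. Let $\m(F)$ denote the average of $\log|F|$ over the unit torus. Mahler's inequalities read
\begin{equation}\label{mahler}
\m(F)\leq h(F)\leq\m(F)+(\deg_xF+\deg_yF)\log2 .
\end{equation}

Let $\bar L$ be an ample line bundle on $C$ with a semipositive adelic metric. Let $e_1$ be the essential minimum and $e_2$ the infimum of the associated height on $C(\overline\Q)$. Zhang's inequalities \cite[Theorem 1.10]{Zha} state that
\begin{equation}\label{zhang}
\frac{e_1+e_2}{2}\leq\frac{\bar L^2}{2\deg L}\leq e_1 .
\end{equation}

For a non-constant $f\in\Q(C)$, let $\bar L_f$ be the pull-back by $f$ of $\cO(1)$ with the metric that defines the Weil height. Its normalised curvature $\mu_f$ is the pull-back of the uniform probability measure on the unit circle, divided by $\deg f$. Given two such functions, let $F_{f,f'}\in\Z[Z,Z']$ be the primitive polynomial that defines the cycle $(f,f')_*C$. It has degree $\deg f'$ in $Z$, and (see \cite{Mai})
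\[
\langle f,f'\rangle:=\bar L_f\cdot\bar L_{f'}=\m(F_{f,f'}).
\]
We have $\bar L_{f^b}\simeq|b|\bar L_f$, and invertible monomial substitutions preserve $\m$. Therefore
\begin{equation}\label{monomial}
\langle f,f\rangle=0,\qquad\langle f,f^af'^b\rangle=|b|\,\langle f,f'\rangle .
\end{equation}

For a real function $\phi$ on $C(\C)$, let $e(\phi)$ be the conformally invariant measure $\frac1{2\pi}|\nabla\phi|^2\,d(\mathrm{area})$, and let $\cE(\phi)$ be its total mass. If $\phi$ is smooth, then
\begin{equation}\label{hodge}
\Big|\int\phi\,d\mu_f-\int\phi\,d\mu_{f'}\Big|^2\leq\frac{2\langle f,f'\rangle}{\deg f\,\deg f'}\;\cE(\phi).
\end{equation}
Indeed, by averaging we may assume that $\phi$ is invariant under complex conjugation. By the arithmetic Hodge index theorem \cite{Fal}, the intersection form is negative semi-definite in degree $0$. Now \eqref{hodge} is the Cauchy-Schwarz inequality for $\bar L_f/\deg f-\bar L_{f'}/\deg f'$ and the trivial bundle with metric $e^{-\phi}$, whose square is $-\cE(\phi)$.

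The next result is needed only for Theorem \ref{optimal}. Its proof uses \eqref{hodge} as an equidistribution statement, in the manner of \cite{SUZ,FRL}, with test functions pulled back by the logarithmic Gauss map (cf.\ \cite{Mik}). We write $\gon(C)$ for the gonality over $\C$.

\begin{proposition}\label{lower}
If $C$ has genus $g\geq1$, every plane equation $F$ of $C$ satisfies $\m(F)\gg\gon(C)^2/g$.
\end{proposition}

\begin{proof}
Put $\|(a,b)\|=\frac12\sum_P|a\ord_Px+b\ord_Py|$. This equals $\deg(x^ay^b)$ on $\Z^2$, and it is a norm on $\R^2$ because $g\geq1$. After a monomial substitution, $d_1=\deg x$ and $d_2=\deg y$ satisfy $d_1\leq d_2\leq\|(a,1)\|$ for all $a\in\Z$. Then $\|(a,1)\|\geq d_2/2$ for all $a\in\R$, and the triangle inequality gives
\[
\|(a,b)\|\geq\max(|a|d_1/3,\ |b|d_2/2).
\]
Set $\chi=2g+4d_2$, and let $T>0$ be any number with $T\geq\m(F)/(d_1d_2)$. We shall prove that $\varepsilon=(\chi T)^{1/2}$ satisfies $\varepsilon\gg1$. This gives $\m(F)\gg d_1d_2/(2g+4d_2)$, which suffices because $\gon(C)\leq d_1\leq d_2$ and $\gon(C)\leq2g$.

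\medskip\noindent\emph{A family of measures.}
Put $u_1=\frac1{d_1}\log|x|$ and $u_2=\frac1{d_2}\log|y|$. For a rational point $v=(a,b)$ of the unit circle put $u_v=au_1+bu_2$. Then $u_v=\frac1k\log|f|$, where $f=x^{ka/d_1}y^{kb/d_2}$ and $k$ is a sufficiently divisible positive integer. The number $\delta_v=(\deg f)/k$ lies in $[\frac15,2]$, and \eqref{monomial} gives
\begin{equation}\label{pairing}
\langle f,x\rangle\leq kd_1T,\qquad\langle f,y\rangle\leq kd_2T .
\end{equation}
Let $\mu_{v,t}$ be the probability measure $|\nabla u_v|\,ds/(2\pi\delta_v)$ on the level curve $u_v=t$. It is the normalised pull-back by $f$ of the uniform measure on $|Z|=e^{kt}$. By the coarea formula,
\[
\nu_v:=\frac1{2T}\int_{-T}^T\mu_{v,t}\,dt=\frac{\mathbf 1_{|u_v|\leq T}\;e(u_v)}{2T\delta_v}.
\]
Write $\nu=\nu_{(1,0)}$. For $|t|\leq T$, Green's formula and Cauchy-Schwarz show that the integrals of $\phi$ against $\mu_{v,t}$ and $\mu_{v,0}=\mu_f$ differ by at most $(T\cE(\phi)/\delta_v)^{1/2}$. With \eqref{hodge} and \eqref{pairing}, this yields
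\begin{equation}\label{close}
\Big|\int\phi\,d\nu_v-\int\phi\,d\nu\Big|\ll(T\cE(\phi))^{1/2}.
\end{equation}

Let $\ell(Z)\in\Z[Z]$ be the leading coefficient of $F_{f,x}$ in $Z'$. By Jensen's formula,
\[
\deg f\int\log^+|x|\,d\mu_{v,t}=\m\big(F_{f,x}(e^{kt}Z,Z')\big)-\m\big(\ell(e^{kt}Z)\big).
\]
Both terms on the right are convex in $t$ with slopes in $[0,kd_1]$, and $\m(\ell)\geq0$. So for $|t|\leq T$ the right side is at most $2kd_1T$. The same argument applies to $1/x$, $y$ and $1/y$, whence $\int(|u_1|+|u_2|)\,d\nu_v\leq40T$. Let $R\geq1$, and put $Q=\{|u_1|\leq RT,\ |u_2|\leq RT\}$ and $\sigma=e(u_1)+e(u_2)$. We obtain
\begin{equation}\label{box}
\nu_v(C(\C)\setminus Q)\leq40/R,\qquad\sigma(Q)\leq4RT .
\end{equation}

\medskip\noindent\emph{The Gauss map.}
Let $\gamma=(\partial u_1:\partial u_2):C(\C)\to\PP^1(\C)$. The differentials $dx/x$ and $dy/y$ have simple poles at no more than $4d_2$ points in all, so $\deg\gamma\leq\chi$. Hence $\cE(\Psi\circ\gamma)\leq\chi\,\cE(\Psi)$ for every smooth $\Psi$ on $\PP^1(\C)$. Consider
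\[
r_v(p:q)=\frac{|ap+bq|}{(|p|^2+|q|^2)^{1/2}},\qquad I(p:q)=\frac{\im(p\bar q)}{|p|^2+|q|^2}.
\]
If $\PP^1(\C)$ is viewed as a sphere of diameter $1$, then $r_v$ is the chordal distance to $(b:-a)$ and $I$ is the height above the plane of the circle $\PP^1(\R)$. In a local coordinate one checks that
\[
e(u_v)=r_v(\gamma)^2\sigma,\qquad du_1\wedge du_2=2\pi I(\gamma)\sigma .
\]
Let $\tilde u_j$ be the truncation of $u_j$ to $[-RT,RT]$. It is Lipschitz on $C(\C)$ and $\cE(\tilde u_j)=2RT$. By Stokes' theorem and Cauchy-Schwarz,
\begin{equation}\label{real}
2\pi\int_QI(\gamma)^2\sigma=\int I(\gamma)\,d\tilde u_1\wedge d\tilde u_2=-\int\tilde u_1\,dI(\gamma)\wedge d\tilde u_2\ll R^{3/2}T\varepsilon .
\end{equation}

\medskip\noindent\emph{Conclusion.}
Let $0<\eta<1/10$. Choose $O(1/\eta)$ rational unit vectors $v_j$ whose points $(b:-a)$ are $\eta/2$-dense and $\eta/10$-separated in $\PP^1(\R)$. Choose smooth functions $0\leq\Psi_j\leq1$ with $\cE(\Psi_j)\ll1$, equal to $1$ where $r_{v_j}\leq\eta$ and to $0$ where $r_{v_j}\geq2\eta$. Then $\sum\Psi_j\ll1$ and
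\[
1\leq\sum_j\Psi_j+8\eta^{-2}I^2 .
\]
Pull this back by $\gamma$ and integrate it over $Q$ against $\nu\leq\sigma/(2T)$. By \eqref{box}, \eqref{real} and \eqref{close},
\[
1-\frac{40}R\leq\sum_j\int\Psi_j(\gamma)\,d\nu_{v_j}+O\big(\eta^{-1}\varepsilon+\eta^{-2}R^{3/2}\varepsilon\big).
\]
The complement of $Q$ contributes $O(1/(\eta R))$ to the sum. Where $\Psi_j(\gamma)\neq0$ we have $\nu_{v_j}\leq10\eta^2\sigma/T$, so $Q$ contributes $O(\eta^2R)$. Taking $R=\eta^{-3/2}$ we find $1\ll\eta^{1/2}+\eta^{-17/4}\varepsilon$. A small absolute value of $\eta$ gives $\varepsilon\gg1$.
\end{proof}

\section{Shimura curves}\label{shimura}

Let $\cO$ be a maximal order of $B\subset M_2(\R)$, and let $\alpha\in\cO$ be primitive of reduced norm $N$. Then $\cO_N=\cO\cap\alpha^{-1}\cO\alpha$ is an Eichler order of level $N$. Let $\Gamma(1)\supset\Gamma$ be the images in $\mathrm{PSL}_2(\R)$ of the norm one groups $\cO^1\supset\cO_N^1$. An involution $w_m\in W$ is represented by any element of norm $m$ in the two-sided ideal $m\cO_N+DN\cO_N^\sharp$, where $\sharp$ denotes the dual for the reduced trace. These elements generate a group $\Gamma_W$ with $\Gamma_W/\Gamma=W$, and
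\[
X(\C)=\Gamma\backslash\cH,\qquad Y(\C)=\Gamma_W\backslash\cH .
\]
We refer to \cite{Voi} for these facts and for the moduli interpretation. Put
\[
V=N\prod_{p\mid D}(p-1)\prod_{p\mid N}(1+1/p).
\]
The hyperbolic area of $X$ is $\pi V/3$. We have $DN\ll V\log V$, and $|W|=V^{o(1)}$ by the divisor bound. From now on $\Ot(T)$ means at most $T(2|W|\log V)^{O(1)}$.

By the theorems of Selberg and Jacquet-Langlands, the first non-zero Laplace eigenvalue of $X$, and so that of $Y$, satisfies $\lambda_1\geq3/16$. The inequality $\lambda_1\mathrm{Area}(Y)\leq8\pi\gon(Y)$ \cite{Zog,Abr} and the Gauss-Bonnet formula give
\begin{equation}\label{genus}
\frac V{128|W|}\leq\gon(Y)\leq g+1,\qquad 2g-2+\sum_P\Big(1-\frac1{e_P}\Big)=\frac V{6|W|},
\end{equation}
where the $e_P$ are the orders of the elliptic points. In particular $Y$ has $O(V)$ elliptic points.

We call a point of $\cH$ \emph{central} if it lies within distance $O(\log V)$ of $i$.

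\begin{proposition}\label{data}
In time $\Ot(V^3)$ one can compute:
\begin{itemize}
\item[(a)] a basis of a maximal order $\cO$ containing
$\mu=\sqrt D\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$\kappa=\sqrt b\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$
for some integer $b\geq1$, an element $\alpha$, and representatives of the elements of $W$, all with entries of size $V^{O(1)}$;
\item[(b)] a set $S$ of $O(V)$ central points such that every point of $\cH$ is within distance $1$ of $\Gamma S$.
\end{itemize}
After this, for central $z,z'$, the number $\min(1,d(\Gamma_Wz,z'))$ can be computed to $q$ bits in time $\Ot(q^{O(1)})$.
\end{proposition}

\begin{proof}
The field $\Q(\sqrt{-D})$ embeds in $B$, so $B=(-D,b)_\Q$ for some $b>0$. Inert primes do not divide $D$, so $b$ has even valuation at them and is the norm of a fractional ideal. Moving that ideal in its class, we may take $b$ to be an integer with $b\leq2\sqrt D$. We find it by computing Hilbert symbols. The order $\Z[\mu,\kappa]$ has index $4b$ in a maximal order. We reach one by enlarging the current order $\cR$ repeatedly, trying the $p^4\ll D^2$ elements of $p^{-1}\cR/\cR$ for each $p\mid2b$.

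Now let $\cR$ be $\cO$ or, once it is known, $\cO_N$. Let $J$ be an invertible left $\cR$-ideal of norm $m$. Choose $\sigma_z\in\mathrm{SL}_2(\R)$ with $\sigma_zi=z$. On $J$ consider the positive definite form $\beta\mapsto|\sigma_{z'}^{-1}\beta\sigma_z|^2/m$, where $|\cdot|$ is the Euclidean norm. Its value is $2\cosh d(\beta z,z')$ when $\nrd\beta=m$. For every $\beta\neq0$ it is at least $2|\nrd\beta|/m\geq2$, because $B$ is a division algebra. So only $O(1)$ elements $\beta\in J$ of norm $m$ satisfy $d(\beta z,z')\leq2$. If $z,z'$ are central and $J$ has a basis of size $V^{O(1)}$, lattice reduction in dimension $4$ finds them in time $\Ot(1)$. This proves the last assertion. It also shows that every ball of radius $1/4$ in $\cR^1\backslash\cH$ has area $\gg1$.

Let $a(s)$ be the area of the ball of radius $s$ about a point of $\cR^1\backslash\cH$. Suppose that $a(s+1)$ is at most half the total area. Apply $\lambda_1\geq3/16$ to the function that is $1$ on the smaller ball and decreases linearly to $0$ at distance $s+1$. This gives $a(s+1)-a(s)\geq\frac3{32}a(s)$. Hence the diameter is $O(\log V)$.

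Start with $S=\{i\}$. In each round, run through a $\frac14$-dense set of $O(1)$ points in the ball of radius $2$ about each point that $S$ had at the start of the round. Add a point to $S$ if its distance to $\cR^1S$, computed with error less than $\frac18$, exceeds $\frac58$. The set $S$ stays $\frac12$-separated in the quotient, so $|S|\ll V$. By induction, after $s$ rounds the ball of radius $s+1$ about $i$ lies within distance $1$ of $\cR^1S$. So $O(\log V)$ rounds give (b) for $\cR$, in time $\Ot(V^2)$.

By Eichler's theorem, $J=\cR\beta$ with $\nrd\beta=m$. Multiplying by $\cR^1$, we may assume that $\beta i$ is within distance $1$ of $S$. Such a $\beta$ has size $V^{O(1)}$ and is found by the search above. We first take $\cR=\cO$ and $J=N\cO+\cO\epsilon$, where $\epsilon$ is an idempotent of rank one modulo $N$. It is found by trying the $p^3$ elements of trace $1$ modulo each $p\mid N$ and lifting. This gives $\alpha$. We then take $\cR=\cO_N$ and obtain $S$ and the $w_m$.
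\end{proof}

\section{Automorphic forms from Igusa's invariants}\label{forms}

A \emph{form of degree $k$} is a holomorphic automorphic form of weight $2k$ on $\cH$. We write $(f|\delta)(z)=f(\delta z)\delta'(z)^k$ and $\|f\|(z)=|f(z)|(\im z)^k$.

For $z\in\cH$ put $v_z=(z,1)^t$ and $A_z=\C^2/\cO v_z$, with the obvious action $\iota$ of $\cO$. The Hermitian form
\[
H_z(v,v)=\frac{|v|^2}{\sqrt D\,\im z}
\]
has imaginary part $\pm\trd(\bar\beta\mu\beta')/D$ on $(\beta v_z,\beta'v_z)$. It is the unique principal polarisation whose Rosati involution is $\beta\mapsto\mu^{-1}\bar\beta\mu$. This polarisation defines a morphism over $\Q$ from the moduli stack of abelian surfaces with multiplication by $\cO$ to the stack $\mathcal A_2$ of principally polarised abelian surfaces.

Let $\EE$ be the bundle of invariant differentials and $\lambda=\det\EE$. We trivialise $\lambda$ on $\cH$ by $\omega_z=(2\pi i)^2dv_1\wedge dv_2$. If $\delta=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\cO$ has norm $m>0$, multiplication by $m/(cz+d)$ is an isogeny $A_z\to A_{\delta z}$. It pulls $\omega_{\delta z}$ back to $m\delta'(z)\omega_z$. Thus forms of degree $k$ are sections of $\lambda^k$. Moreover, the triples $(A_z,\iota,\omega_z/\xi)$ with $\xi\in\C^\times$ are classified by the orbits of $\Gamma(1)$ under the action
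\[
\gamma(z,\xi)=(\gamma z,\gamma'(z)\xi).
\]
This action of $\mathrm{PSL}_2(\R)$ on $\cH\times\C^\times$ is free.

Every point of $X(\overline\Q)$ comes from a surface $A$ with everywhere good reduction over some number field. We say that a form for $\Gamma$ is \emph{rational with denominator $\Delta$} if the corresponding section is defined over $\Q$ and if, at every such point, $\Delta$ times its value is integral on the N\'eron model of $A$. Let $\delta$ be $w$ or $\alpha w$, with $w\in W$. The kernel of $A_z\to A_{\delta z}$ is then functorial in the point of $X$, by the modular description of the degeneracy maps and of the Atkin-Lehner involutions. Isogenies extend to N\'eron models. So if a form $u$ of degree $k$ for $\Gamma(1)$ is rational with denominator $\Delta$, then $u|\delta$ is rational with denominator $\Delta(DN^2)^k$.

\subsection{The basic forms}

We use the following results of Igusa \cite{Ig1,Ig2,Ig3}.
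\begin{itemize}
\item The Siegel modular forms of genus $2$ and even weight form a polynomial ring in $E_4,E_6,\chi_{10},\chi_{12}$, whose $\mathrm{Proj}$ is the Satake compactification. The four generators are polynomials in theta constants, and we scale them to have integer Fourier coefficients.
\item There is a form $\chi_{35}$ of weight $35$ that vanishes exactly at the polarised surfaces with an involution other than $\pm1$. These are not simple. The only other polarised surface with an automorphism other than $\pm1$ is the Jacobian of $y^2=x^5-1$, whose endomorphism algebra is $\Q(\zeta_5)$.
\end{itemize}

Let $\Phi_0,\Phi_1,\dots$ be the monomials of weight $240$ in the four generators. Since $240=4\operatorname{lcm}(4,6,10,12)$, they embed the Satake compactification in projective space. Let $\nabla\Phi$ be the symmetric matrix with $d\Phi=\operatorname{tr}(\nabla\Phi\,d\tau)$. The brackets
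\[
M_{jl}=\frac1{2\pi i}(\Phi_j\nabla\Phi_l-\Phi_l\nabla\Phi_j)
\]
are sections of $\lambda^{480}\otimes\Sym^2\EE$ (cf.\ \cite{Sat}). The $\Phi_j$ and $M_{jl}$ have rational Fourier coefficients, so they are defined over $\Q$ by the $q$-expansion principle \cite[Chapter V]{FC}. A fixed multiple of each extends to $\mathcal A_2$ over $\Z$.

An endomorphism $\beta$ of an abelian surface defines a linear map $c_\beta:\Sym^2\EE\to\lambda$ by $c_\beta(\omega\otimes\omega)=\beta^*\omega\wedge\omega$. If $\beta^*$ has trace zero, then $c_\beta$ determines $\beta^*$. The \emph{basic forms} are
\[
\Phi_j^*\quad\text{(of degree $240$)},\qquad b_{jl\beta}=c_\beta(M_{jl})\quad\text{(of degree $481$)},\quad\beta\in\{\mu,\kappa,\mu\kappa\},
\]
where $\Phi^*$ denotes the pull-back of $\Phi$. There are $O(1)$ of them, and they are forms for $\Gamma(1)$, rational with denominator $O(1)$.

To write them down, compute a symplectic basis of $\cO$ of size $V^{O(1)}$. Let $(\Omega_1\ \Omega_2)$ be the period matrix of $A_z$ in this basis, and $\tau=\Omega_2^{-1}\Omega_1$. Then
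\begin{equation}\label{explicit}
\Phi_j^*(z)=\frac{\Phi_j(\tau)}{(\det\Omega_2)^{240}},\qquad
b_{jl\beta}(z)=\frac{\operatorname{tr}\Big(M_{jl}(\tau)\,\Omega_2^{-1}\beta\,\Omega_2\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\Big)}{(\det\Omega_2)^{481}} .
\end{equation}

Put $K=240\cdot481$. Let $f_0,f_1,\dots$ be the monomials of degree $K$ in the forms $u$ and $u|\alpha$, with $u$ basic. These are $O(1)$ forms for $\Gamma$ with no common zero. They define a map $\mathbf f$ from $X$ to a projective space.

\begin{lemma}\label{separate}
There is a set of $O(V)$ points of $X(\C)$ such that, for $P$ outside it and any $P'\in X(\C)$, the equality $\mathbf f(P)=\mathbf f(P')$ implies $P=P'$.
\end{lemma}

\begin{proof}
A very general $A_z$ is simple, so $\chi_{35}^*\neq0$. We exclude the $O(V)$ zeros of $\chi_{35}^*\cdot(\chi_{35}^*|\alpha)$. Regard a form $u$ of degree $k$ as the function $u(z)\xi^k$ on $\cH\times\C^\times$.

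Suppose first that $\chi_{35}^*(z)\neq0$ and that the basic forms take the same values at $(z,\xi)$ and $(z',\xi')$. The $\Phi_j^*$ show that the two polarised surfaces are isomorphic. So the two triples can be written as $(A,\iota,\omega)$ and $(A,\iota',t\omega)$, and then $t^{240}=1$. As $B$ does not embed in $\Q(\zeta_5)$, the polarised surface $A$ has only the automorphisms $\pm1$. Hence $(\Phi_0:\Phi_1:\cdots)$ is an immersion of the Siegel space at this point, and the $M_{jl}$ span the fibre of $\lambda^{480}\otimes\Sym^2\EE$. The equality of the values of the $b_{jl\beta}$ now gives
\[
c_{\iota'(\beta)}=t^{481}c_{\iota(\beta)}=t\,c_{\iota(\beta)} .
\]
Thus $\iota'(\beta)=t\,\iota(\beta)$ on $\mathrm{Lie}(A)$ for $\beta=\mu,\kappa,\mu\kappa$. Both $\iota$ and $\iota'$ are multiplicative, so $t^2=t$. Therefore $t=1$, $\iota'=\iota$, and $(z',\xi')\in\Gamma(1)(z,\xi)$.

Now let $\mathbf f(P)=\mathbf f(P')$, and choose lifts $p,p'\in\cH\times\C^\times$ at which the $f_j$ agree. The values at $p$ and $p'$ of the forms $u$, $u|\alpha$ of degree $240$ differ by a common $481$st root of unity. Those of degree $481$ differ by a common $240$th root of unity. Since $240$ and $481$ are coprime, we can remove both factors by multiplying the second coordinate of $p'$ by a root of unity. By the first part, $p'=\gamma_1p$ and $\alpha p'=\gamma_2\alpha p$ with $\gamma_1,\gamma_2\in\Gamma(1)$. The action is free, so $\gamma_1=\alpha^{-1}\gamma_2\alpha$ lies in $\Gamma$.
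\end{proof}

\subsection{Sizes and heights}

We need the fast evaluation of theta constants, in the following form. Let $\tau$ be a period matrix of genus $2$ whose entries, together with $(\det\im\tau)^{-1}$, are bounded by $e^\Lambda$, where $\Lambda\geq2$. Then $E_4,E_6,\chi_{10},\chi_{12}$ can be computed at $\tau$ with error $2^{-q}$, deterministically, in $q(\Lambda\log q)^{O(1)}$ bit operations. This combines the cost of reduction to the fundamental domain (\cite[\S6]{Str}, \cite[\S4]{Kie2}) with the uniform quasi-linear evaluation of theta constants on that domain (\cite{Kie1}; see also \cite[Theorem 1.1]{EK}).

\begin{lemma}\label{size}
On $\cH$ we have $\|u\|\leq V^{O(1)}$ for every basic form $u$, and $\max_j\|\Phi_j^*\|\geq V^{-O(1)}$. At a central point, $u$ can be computed with error $2^{-q}$ in time $\Ot(q(\log q)^{O(1)})$.
\end{lemma}

\begin{proof}
For $0\neq\beta\in\cO$ we have $|\beta v_z|^2\geq2|\nrd\beta|\im z$. So $H_z\geq2/\sqrt D$ on non-zero periods. The matrix $(\im\tau)^{-1}$ is the Gram matrix of $H_z$ on the columns of $\Omega_2$. By Hermite's inequality for binary forms,
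\[
(\det\im\tau)^{-1}=\frac{|\det\Omega_2|^2}{D(\im z)^2}\geq\frac3D .
\]
Hence, for central $z$, the entries of $\Omega_2^{\pm1}$, $\tau$ and $(\im\tau)^{-1}$ are $V^{O(1)}$. The Fourier coefficients of $\Phi_j$ grow polynomially, so $\Phi_j$ and its first and second derivatives are $V^{O(1)}$ on a ball of radius $V^{-O(1)}$ about $\tau$. The upper bound follows from \eqref{explicit}, since every point is equivalent to a central one. The running time follows too, if $\nabla\Phi_j$ is computed by difference quotients with $O(q+\log V)$ bits.

The $\Phi_j$ have no common zero on the Satake compactification, so $\max_j|\Phi_j|\gg1$ on Siegel's fundamental domain. There $\det\im\tau\gg1$. Hence the invariant function $\max_j|\Phi_j|(\det\im\tau)^{120}$ is $\gg1$ everywhere. By the identity above, it equals $D^{120}\max_j\|\Phi_j^*\|$ on $\cH$.
\end{proof}

Let $h_F$ be the stable Faltings height. For the metric that defines it, $\omega_z$ has norm equal to an absolute constant times $\sqrt D\im z$.

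\begin{lemma}\label{small}
There are infinitely many points of $X(\overline\Q)$ whose surface $A$ satisfies $h_F(A)\leq O(\log V)$.
\end{lemma}

\begin{proof}
It is enough to treat $X_0^D(1)$. There $h_F$ is the height attached to the semipositive metrised $\Q$-line bundle $\bar\lambda$. By \cite[Theorem 1.0.5]{KRY} (see also \cite[\S1.2]{Yuan}),
\[
\frac{\bar\lambda^2}{2\deg\lambda}=c+\frac14\sum_{p\mid D}\frac{p+1}{p-1}\log p,
\]
where $c$ depends only on the normalisation of the metric. The Faltings height of abelian surfaces is bounded below by an absolute constant \cite[Chapter V]{FC}. The left inequality of \eqref{zhang} therefore gives $e_1\leq O(\log D)$.
\end{proof}

\begin{remark}\label{charts}
For $z_0\in S$ we use the \emph{chart} $t=(z-z_0)/(z-\bar z_0)$ and write $f\,dz^k=f_{z_0}(t)\,dt^k$. The discs $|t|\leq\frac12$ cover $X$. On $|t|\leq0.9$ the functions $|f_{z_0}|$ and $\|f\|$ agree up to a factor $e^{O(k)}$. All the forms below are polynomials in the $u|\delta$ with $k=\Ot(1)$ and $\log\sup\|f\|\leq\Ot(1)$, and they can be evaluated within the time bound of Lemma \ref{size}. By Cauchy's estimates, a Taylor polynomial of degree $\Ot(q)$ approximates $f_{z_0}$ within $2^{-q}$ on $|t|\leq0.8$. A discrete Fourier transform on $|t|=0.85$ computes such a polynomial, with coefficients in $\Q(i)$, in time $\Ot(q^{O(1)})$. Its roots can be approximated to $q$ bits within the same bound \cite{Pan}.
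\end{remark}

\section{Atkin-Lehner quotients}\label{quotients}

Taking norms from $X$ to $Y$ would multiply the weight by $|W|$. Since $W$ is an elementary abelian $2$-group, a factor $2\rho$ is enough.

\begin{proposition}\label{invariant}
Given the data of Proposition \ref{data}, one can find in time $\Ot(V)$ forms $G_0,\dots,G_r$ for $\Gamma_W$ of degree $k=2\rho K$, with $r\ll|W|$, such that the map $\mathbf G=(G_0:\dots:G_r)$ on $Y$ has the following properties.
\begin{itemize}
\item[(a)] It is defined over $\Q$.
\item[(b)] $V^{-O(\rho)}\leq\max_l\|G_l\|\leq V^{O(\rho)}$ on $\cH$.
\item[(c)] There is a set $\Sigma$ of $O(\rho V)$ points such that $P\notin\Sigma$ and $\mathbf G(P)=\mathbf G(P')$ imply $P=P'$.
\item[(d)] For infinitely many $P\in Y(\overline\Q)$, the point $\mathbf G(P)$ has Weil height $O(\rho\log V)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cF$ be the set of non-zero forms among the $\sum_{w\in W}\psi(w)f_j|w$, where $\psi$ runs over the characters of $W$. Each $f_j$ is the average of these sums over $\psi$. By \S\ref{forms}, the $e\in\cF$ are rational with a common denominator $\Delta=V^{O(1)}$, and
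\begin{equation}\label{ebound}
V^{-O(1)}\leq\max_{e\in\cF}\|e\|\leq V^{O(1)}\quad\text{on }\cH .
\end{equation}

To compute $\cF$ we must decide which sums vanish. If $e\neq0$, choose a point as in Lemma \ref{small} at which $e$ does not vanish. The value of $\Delta e$ there is a non-zero integral section, so
\[
Kh_F(A)\geq-\log\big(\Delta D^{K/2}\sup\|e\|\big)-O(1).
\]
Hence $\sup\|e\|\geq V^{-O(1)}$. So Taylor polynomials with $O(\log V)$ bits of precision in the $O(V)$ charts decide the question.

Fix $e_0\in\cF$. By Lemma \ref{separate}, no $w\neq1$ fixes all the functions $e/e_0$. Their characters thus generate the dual of $W$. Choose $e_1,\dots,e_{\rho-1}\in\cF$ such that the characters of the $e_j/e_0$ form a basis. For each $e\in\cF$ there is a unique set $J(e)\subset\{1,\dots,\rho-1\}$ for which
\[
t_e=\frac e{e_0}\prod_{j\in J(e)}\frac{e_j}{e_0}
\]
is $W$-invariant. Let the $G_l$ be the forms $e^{2\rho}$ and $t_ee_0^{2\rho}$ for $e\in\cF$. They are $W$-invariant products of $2\rho$ elements of $\cF$. This gives (a), and \eqref{ebound} gives (b).

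Let $\Sigma$ be the image of the set in Lemma \ref{separate} and of the zeros of $e_0\cdots e_{\rho-1}$. Suppose that $P\notin\Sigma$ and $\mathbf G(P)=\mathbf G(P')$, and lift both points to $X$. Then $e_0$ does not vanish at $P'$, and each $t_e$ takes the same value at $P$ and $P'$. For $j\geq1$ we have $t_{e_j}=(e_j/e_0)^2$. So we can choose the lift of $P'$ such that each $e_j/e_0$ takes the same non-zero value at both points. Then all the $e/e_0$ agree, so $\mathbf f(P)=\mathbf f(P')$. This proves (c).

Finally, let $P$ be the image of a point of $X(\overline\Q)$ with surface $A$. By the product formula, the Weil height of $\mathbf G(P)$ is $kh_F(A)$ plus the normalised sum, over all places, of the logarithm of the largest norm of the $G_l$. The finite places contribute at most $2\rho\log\Delta$. The infinite places contribute at most $O(\rho\log V)$, by (b). Now (d) follows from Lemma \ref{small}.
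\end{proof}

Put $n=kV/(6|W|)$, so that $n\ll\rho V/|W|$.

\begin{proposition}\label{height}
Let $s_0,s_1,s_2$ be linear combinations of the $G_l$ with integer coefficients of size $V^{O(1)}$. Assume that $s_0$ and $s_1$ have no common zero in $\cH$, and put $x=s_1/s_0$, $y=s_2/s_0$.
\begin{itemize}
\item[(a)] The function $x$ has degree $n$. The characteristic polynomial $R(x,T)$ of $y$ over $\Q(x)$ lies in $\Q[x,T]$ and has total degree $n$.
\item[(b)] Suppose that $R(a,T)$ has a simple root for some $a\in\C$. Then there is an integer $\ell\geq1$ such that $F=\ell R$ is a plane equation of $Y$, and
\[
\log\ell\leq h(F)\leq H,\qquad\text{where } H=O(n\rho\log V).
\]
\end{itemize}
\end{proposition}

\begin{proof}
For general $a$, the zeros of $s_1-as_0$ avoid the elliptic points, and their number on $Y$ is $k\,\mathrm{Area}(Y)/2\pi=n$. The polar divisor of $y$ is bounded by that of $x$. So the coefficient of $T^{n-j}$ in $R$ is a polynomial in $x$ of degree at most $j$. This proves (a).

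The polynomial $R$ is a power of the minimal polynomial of $y$, which lies in $\Q[x,T]$. A simple root forces the exponent to be $1$, so $\Q(Y)=\Q(x,y)$. The bundle $\bar L=\bar L_x+\bar L_y$ has degree at most $2n$, and $\bar L^2=2\m(F)$. Its essential minimum is $O(\rho\log V)$ by Proposition \ref{invariant}(d). The right inequality of \eqref{zhang} gives $\m(F)\ll n\rho\log V$, and we conclude by \eqref{mahler}.
\end{proof}

\section{Algorithm to compute equations}\label{algorithm}

We shall choose $s_0,s_1,s_2$ and recover $R$ from $n+1$ fibres of $x$. There are $\Ot(V^2)$ points in these fibres, and each is needed to $\Ot(V)$ bits. To stay within $\Ot(V^3)$ operations, the points must be located using only $\Ot(1)$ bits, and $y$ must be chosen without trying many candidates. All thresholds below are fixed in advance as functions of $V$ and $|W|$. The choices are made with the following lemma.

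\begin{lemma}\label{greedy}
Given $\mathbf v_1,\dots,\mathbf v_J\in\C^{r+1}$, there is $\mathbf c\in\{0,\dots,J\}^{r+1}$ such that
\[
|\mathbf c\cdot\mathbf v_j|\geq\tfrac12(2J+1)^{-r}|\mathbf v_j|_\infty\qquad\text{for all }j .
\]
If the entries lie in $\Q(i)$, then $\mathbf c$ is found with $O((r+1)J^2)$ arithmetic operations.
\end{lemma}

\begin{proof}
Choose $c_0,c_1,\dots$ in turn, and let $p_{j,l}=\sum_{l'\leq l}c_{l'}v_{j,l'}$. For each $j$, at most one integer $c_l$ makes $|p_{j,l}|<|v_{j,l}|/2$. So some $c_l\in\{0,\dots,J\}$ avoids this for all $j$. For that choice $|p_{j,l-1}|\leq|p_{j,l}|+J|v_{j,l}|\leq(2J+1)|p_{j,l}|$, and the bound follows.
\end{proof}

We always have $J\leq V^{O(1)}$, so the loss is a factor $e^{\Ot(1)}$. If a lower bound $\theta\leq1$ for the $|\mathbf v_j|_\infty$ is known, we may apply the lemma to approximations with $\log(1/\theta)+\Ot(1)$ digits.

\subsection*{Step 1: Choice of the function $x$}

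We compute $s_0$ and $s_1$ such that
\begin{equation}\label{pencil}
\max(\|s_0\|,\|s_1\|)\geq e^{-\Ot(1)}\quad\text{on }\cH .
\end{equation}
Apply Lemma \ref{greedy} to the vectors $(G_l(z_0))_l$ for $z_0\in S$. By Proposition \ref{invariant}(b) we get a form $s_0$ and a number $L=\Ot(1)$ with the following property. In each chart, every sufficiently precise Taylor polynomial $p$ of $s_0$ satisfies $|p(0)|\geq e^{-L}$, and $|p|\leq e^L$ on $|t|\leq0.8$.

By Jensen's formula, $p$ has $O(L)$ roots in $|t|\leq0.75$. Divide $p$ by the Blaschke product of its roots in the disc $|t|<0.7$ and apply Harnack's inequality. For $0<\eta<1/100$ this gives
\begin{equation}\label{minmod}
|p(t)|\geq\eta^{O(L)}\quad\text{if $|t|\leq\tfrac12$ and no root of $p$ is within $\eta$ of $t$.}
\end{equation}
Compute the roots with error $\eta$, and let $Z$ be the set of approximations of modulus at most $0.72$, over all charts. Then $|Z|\ll LV$, whatever $\eta$ and the precision of $p$ may be. Lemma \ref{greedy}, applied at the points of $Z$, gives $s_1$ with $\|s_1\|\geq\varepsilon_1$ on $Z$. Here $\varepsilon_1=e^{-\Ot(1)}$ is independent of $\eta$ and of that precision.

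We can therefore fix beforehand $\eta=e^{-\Ot(1)}$ so small that, by Cauchy's estimates, $\|s_1\|\geq\varepsilon_1/2$ within $2\eta$ of $Z$. We then fix the precision of $p$ at $\Ot(1)$ bits, so that its error is less than half the bound in \eqref{minmod}. At every point with $|t|\leq\frac12$ one of the two lower bounds applies, and \eqref{pencil} follows. This step takes time $\Ot(V^2)$. Put $x=s_1/s_0$.

\subsection*{Step 2: Fibres over the integers}

Call an integer $a$ \emph{good} if the open disc of radius $\frac12$ about $a$ contains no branch value of $x:Y\to\PP^1$, no image of an elliptic point and no point of $x(\Sigma)$. There are $O(\rho V)$ such values, and each excludes at most one integer. So for some $a_{\max}=O(\rho V)$ the interval $[0,a_{\max}]$ contains at least $n+1$ good integers. We treat every integer $a$ in this interval.

In a chart, let $\phi$ be the function that represents $s_1-as_0$. By \eqref{pencil}, $\|s_0\|\geq e^{-\Ot(1)}$ at every zero of $\phi$. If $a$ is good, $x:\cH\to\PP^1$ is an unramified covering over the disc about $a$. The Schwarz-Pick lemma, applied to its inverse branches, gives $|x'(z)|\im z\geq\frac14$ whenever $x(z)=a$. Hence there is $\varepsilon_2=e^{-\Ot(1)}\leq1$ such that, for good $a$, we have $|\phi'|\geq\varepsilon_2$ at all zeros of $\phi$ in $|t|\leq\frac12$.

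Let $M=e^{\Ot(1)}\geq1$ bound $|\phi''|$ on $|t|\leq0.8$, and put $\varrho=\varepsilon_2/(100M)$. Suppose that
\begin{equation}\label{certificate}
|t_0|\leq0.6,\qquad|\phi'(t_0)|\geq\varepsilon_2/2,\qquad|\phi(t_0)|\leq10^{-4}\varepsilon_2\varrho .
\end{equation}
Then $\phi'$ varies by at most $\varepsilon_2/100$ on $|t-t_0|\leq\varrho$. So $\phi$ has exactly one zero in this disc, it is within $10^{-3}\varrho$ of $t_0$, and Newton's iteration from $t_0$ converges to it quadratically.

In each chart, compute the roots of a Taylor polynomial of $\phi$ with $\Ot(1)$ bits. Keep those for which \eqref{certificate} is certified by a computation with error bounds. If $a$ is good, Rouch\'e's theorem shows that every zero with $|t|\leq\frac12$ is found in this way.

If two retained points give the same point of $Y$, their $\Gamma_W$-orbits are at distance at most $\varrho/100$. Otherwise, by the uniqueness above, the distance is at least $\varrho$. Proposition \ref{data} thus removes repetitions in time $\Ot(V^2)$. We \emph{accept} $a$ if $n$ points remain. In that case they form the whole fibre $x^{-1}(a)$. Every good integer is accepted.

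For accepted $a$ and $P\in x^{-1}(a)$, put
\[
\mathbf v_P=\big((G_l/s_0)(P)\big)_{0\leq l\leq r}.
\]
Its entries are at most $e^{\Ot(1)}$. By Newton's iteration and Lemma \ref{size}, with derivatives obtained from difference quotients, we compute $\mathbf v_P$ to $\Ot(V)$ bits in time $\Ot(V)$. The whole step takes time $\Ot(V^3)$.

\subsection*{Step 3: Choice of the function $y$}

We first show that a good fibre contains a point which our precision can tell from all the others. Let $a$ be good. By Proposition \ref{invariant}(c), the vectors $\mathbf v_P$ of its fibre are distinct. By Lemma \ref{greedy}, some $y^*=\sum c_lG_l/s_0$ with integers $0\leq c_l\leq n^2$ is injective on the fibre. We do not compute $y^*$. Let $F^*$ and $\ell$ be given by Proposition \ref{height} for $y^*$. The discriminant of $F^*(a,T)$ is a non-zero integer, so
\[
\ell^{2n-2}\prod_{P\neq P'}|y^*(P)-y^*(P')|\geq1 .
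\]
Hence some $P$ satisfies $\prod_{P'\neq P}|y^*(P)-y^*(P')|\geq e^{-2H}$. Each factor is at most $e^{\Ot(1)}$, so each is at least $e^{-\Ot(V)}$. Thus there is $\theta=e^{-\Ot(V)}$ such that, for every $P'\neq P$ in the fibre, one of the $2r+2$ real coordinates of $\mathbf v_P-\mathbf v_{P'}$ has absolute value at least $\theta$.

Now take any accepted $a$. For each real coordinate, sort its $n$ values, known with error at most $\theta/(10n)$. Cut the sorted list into blocks at the gaps larger than $\theta/(2n)$. Values in the same block differ by less than $\theta$. Values in different blocks differ by at least $\theta/(4n)$. Label each point by its $2r+2$ block numbers, and look for a point whose label is unique. This takes time $\Ot(V^2)$ for each $a$, and it succeeds when $a$ is good.

At the first success we have an accepted $a$ and a point $P$ with $|\mathbf v_P-\mathbf v_{P'}|_\infty\geq\theta/(4n)$ for all other $P'$ in the fibre. Apply Lemma \ref{greedy} to these $n-1$ differences, with $\Ot(V)$ bits. In time $\Ot(V^3)$ we obtain $s_2$ such that $y=s_2/s_0$ separates $P$ from the rest of its fibre. Then $y(P)$ is a simple root of $R(a,T)$, and Proposition \ref{height}(b) applies.

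\subsection*{Step 4: Computing the equation}

We use the fast algorithms of \cite[Chapters 8--11]{GG}. For each of $n+1$ accepted integers $a$, compute
\[
R(a,T)=\prod_{x(P)=a}(T-y(P))
\]
by a product tree in fixed-point arithmetic. As $|y(P)|\leq e^{\Ot(1)}$, this loses $\Ot(V)$ bits and takes time $\Ot(V^2)$. The coefficients are rational numbers whose denominators divide $\ell\leq e^H$. They are determined by approximations with error less than $e^{-2H}/2$. The fast Euclidean algorithm recovers each of them exactly in time $\Ot(V)$.

Let $\ell'\mid\ell$ be the least common multiple of all these denominators. The interpolation nodes are distinct integers in $[0,a_{\max}]$, so the denominators in Lagrange's formula divide $a_{\max}!$. Hence $a_{\max}!\,\ell'R$ has integer coefficients. They are bounded by $a_{\max}!\,e^H=e^{\Ot(V)}$.

Choose a prime between $a_{\max}$ and $2a_{\max}$, and the least power of it that exceeds twice this bound. Modulo that power, interpolate each of the $n+1$ coefficients of $a_{\max}!\,\ell'R$ in $T$ as a polynomial in $x$. Each interpolation takes time $\Ot(V^2)$. Lift the result to $\Z$ and divide by its content. The outcome is $F$, and the step takes time $\Ot(V^3)$.

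\section{Results}\label{results}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{data} and \ref{invariant} and the four steps of \S\ref{algorithm} make no assumption on the genus. In time $\Ot(V^3)$ they produce a plane equation with
\[
\deg F=n\ll\rho V/|W|,\qquad h(F)\ll\rho^2(V/|W|)\log V .
\]
If $g\geq2$, then \eqref{genus} gives $6g\leq V/|W|\leq128(g+1)$. Since $|W|=V^{o(1)}$, we also have $\log V\ll\log g$. The stated bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
By \eqref{genus}, $\gon(Y)\geq V/(128|W|)\geq3g/64$. The partial degrees of $F$ are the degrees of the functions $y$ and $x$, so they are at least $\gon(Y)$. By \eqref{mahler} and Proposition \ref{lower}, $h(F)\geq\m(F)\gg\gon(Y)^2/g\gg g$.
\end{proof}

\begin{remark}
Write a plane equation in dense form, as an array of $(\deg_xF+1)(\deg_yF+1)$ integers of a common bit length. By Theorem \ref{optimal} this takes $\gg g^3$ bits. Our equation takes $O(\rho^4g^3\log g)$ bits. So its size is optimal up to a power of $\log g$, and the running time is optimal up to $g^{o(1)}$. We make no claim about other encodings of the curve.
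\end{remark}

\begin{remark}
If $Y$ is hyperelliptic over $\Q$, the usual computation of the canonical map turns $F$ into a hyperelliptic equation. None of the hypotheses of \cite{Mol} is needed. Since $x$ and $y$ are explicit functions on $\cH$, the coordinates of any Heegner point can be computed to any precision.
\end{remark}

\begin{remark}
The logarithmic factors are not settled. For $X_0^D(N)$ we have shown that the least height of a plane equation lies between constant multiples of $g$ and $g\log g$, and we do not know its exact order. Also, the weights in \S\ref{forms} were chosen to keep the proofs short, and they make the absolute constants very large. The algorithm has not been implemented, and it is not meant to compete with \cite{Mol,GY} in small genus.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Abr} D. Abramovich, A linear lower bound on the gonality of modular curves, \emph{Internat. Math. Res. Notices} (1996), 1005--1011.
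\bibitem{AH} E. Assaf, S. Hashimoto, Hyperelliptic Atkin-Lehner quotients of Shimura curves, arXiv:2606.25153.
\bibitem{BG} P. Bayer, J. Gu\`ardia, On equations defining fake elliptic curves, \emph{J. Th\'eor. Nombres Bordeaux} 17 (2005), 57--67.
\bibitem{BLS} R. Br\"oker, K. Lauter, A. Sutherland, Modular polynomials via isogeny volcanoes, \emph{Math. Comp.} 81 (2012).
\bibitem{Coh} P. Cohen, On the coefficients of the transformation polynomials for the elliptic modular function, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984).
\bibitem{EC} B. Edixhoven, J.-M. Couveignes (eds.), \emph{Computational aspects of modular forms and Galois representations}, Ann. of Math. Stud. 176, 2011.
\bibitem{Elk} N. Elkies, Shimura curve computations via K3 surfaces of N\'eron-Severi rank at least 19, \emph{ANTS VIII}, Springer, 2008.
\bibitem{EK} N. Elkies, J. Kieffer, Fast evaluation of Riemann theta functions in any dimension, arXiv:2505.22382.
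\bibitem{Eng} A. Enge, Computing modular polynomials in quasi-linear time, \emph{Math. Comp.} 78 (2009).
\bibitem{Fal} G. Faltings, Calculus on arithmetic surfaces, \emph{Ann. of Math.} 119 (1984).
\bibitem{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem{FRL} C. Favre, J. Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, \emph{Math. Ann.} 335 (2006).
\bibitem{FM} C. Franc, M. Masdeu, Computing fundamental domains for the Bruhat-Tits tree for $\mathrm{GL}_2(\Q_p)$, $p$-adic automorphic forms, and the canonical embedding of Shimura curves, arXiv:1201.0356.
\bibitem{GG} J. von zur Gathen, J. Gerhard, \emph{Modern computer algebra}, 3rd ed., Cambridge Univ. Press, 2013.
\bibitem{GY} J.-W. Guo, Y. Yang, Equations of hyperelliptic Shimura curves, \emph{Compos. Math.} 153 (2017).
\bibitem{Has} K. Hashimoto, Explicit form of quaternion modular embeddings, \emph{Osaka J. Math.} 32 (1995).
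\bibitem{Ig1} J. Igusa, Arithmetic variety of moduli for genus two, \emph{Ann. of Math.} 72 (1960).
\bibitem{Ig2} J. Igusa, On Siegel modular forms of genus two, \emph{Amer. J. Math.} 84 (1962).
\bibitem{Ig3} J. Igusa, Modular forms and projective invariants, \emph{Amer. J. Math.} 89 (1967).
\bibitem{Kie1} J. Kieffer, Certified Newton schemes for the evaluation of low-genus theta functions, \emph{Numer. Algorithms} 93 (2023).
\bibitem{Kie2} J. Kieffer, Evaluating modular equations for abelian surfaces, arXiv:2010.10094.
\bibitem{KRY} S. Kudla, M. Rapoport, T. Yang, \emph{Modular forms and special cycles on Shimura curves}, Ann. of Math. Stud. 161, 2006.
\bibitem{Mai} V. Maillot, G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et fibr\'es en droites int\'egrables, \emph{M\'em. Soc. Math. Fr.} 80 (2000).
\bibitem{Mik} G. Mikhalkin, Real algebraic curves, the moment map and amoebas, \emph{Ann. of Math.} 151 (2000).
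\bibitem{Mol} S. Molina, Equations of hyperelliptic Shimura curves, arXiv:1004.3675.
\bibitem{PS} O. Padurariu, F. Saia, Shimura curve Atkin-Lehner quotients of genus at most two, arXiv:2509.25368.
\bibitem{Pan} V. Pan, Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding, \emph{J. Symbolic Comput.} 33 (2002).
\bibitem{Rot} V. Rotger, Modular Shimura varieties and forgetful maps, \emph{Trans. Amer. Math. Soc.} 356 (2004).
\bibitem{Sat} T. Satoh, On certain vector valued Siegel modular forms of degree two, \emph{Math. Ann.} 274 (1986).
\bibitem{Str} M. Streng, Computing Igusa class polynomials, \emph{Math. Comp.} 83 (2014), 275--309.
\bibitem{SUZ} L. Szpiro, E. Ullmo, S. Zhang, \'Equir\'epartition des petits points, \emph{Invent. Math.} 127 (1997).
\bibitem{Voi} J. Voight, \emph{Quaternion algebras}, Grad. Texts in Math. 288, Springer, 2021.
\bibitem{VW} J. Voight, J. Willis, Computing power series expansions of modular forms, in \emph{Computations with modular forms}, Springer, 2014.
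\bibitem{Yuan} X. Yuan, Modular heights of quaternionic Shimura curves, arXiv:2205.13995.
\bibitem{Zha} S. Zhang, Small points and adelic metrics, \emph{J. Algebraic Geom.} 4 (1995).
\bibitem{Zog} P. Zograf, Small eigenvalues of automorphic Laplacians in spaces of parabolic forms, \emph{J. Soviet Math.} 36 (1987).
\end{thebibliography}

\end{document}
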